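\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CP}{\varLambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Classification of the Limit Shapes for Multiplicative
Ensembles of Random Integer Partitions with Equiweighted Parts\par}
\end{center}
\begin{center}
Claude\\
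Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study random partitions of $n$ governed by the generating function
$\prod_{\ell\ge1}\cF_0(z^\ell)$, where $\cF_0(u)=\sum_k c_ku^k$ is an
arbitrary, possibly divergent, series with $c_0=1$ and $c_k\ge0$. Put
$\gamma^2=\int_0^1u^{-1}\ln\cF_0(u)\,\dif u$. Under the scaling
$\sqrt n$, the Young diagram converges to the curve
$y=\gamma^{-1}\ln\cF_0(\rme^{-\gamma x})$ whenever $\gamma<\infty$, and
to zero whenever $\gamma=\infty$. This removes all the technical
hypotheses from a theorem of Bogachev. We then determine all limit
shapes of unit area under all scalings, addressing Vershik's question
on ergodicity for this class of measures. Besides the above curves,
there is only a one-parameter family of staircases, which occur exactly
when $\max_{k\le t}\ln c_k$ is regularly varying with index in
$(\frac12,1)$, and a degenerate case in which parts equal to $1$ carry
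almost all the mass. The main new tool is a superadditivity inequality
for the maximal weight of a partition.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Weighted partitions and their limit shapes}

We write an integer partition as $\lambda=(1^{\nu_1}2^{\nu_2}\dots)$,
where the \emph{count} $\nu_\ell$ is the number of parts equal to
$\ell$. Its size is $N_\lambda=\sum_\ell\ell\nu_\ell$, and $\CP_n$ is
the set of partitions of size $n$. The Young diagram of $\lambda$ is the
region of area $N_\lambda$ under the graph of
$Y_\lambda(x):=\sum_{\ell\ge x}\nu_\ell$, $x\ge0$.

Given weights $c_0=1$ and $c_k\ge0$ ($k\in\NN$), the \emph{multiplicative
ensemble with equiweighted parts} is the family of probability measures
\begin{equation}\label{eq:Pn}
P_n(\lambda):=\frac{c(\lambda)}{\fC_n}\quad(\lambda\in\CP_n),\qquad
c(\lambda):=\prod_{\ell=1}^\infty c_{\nu_\ell},\qquad
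\fC_n:=\sum_{\lambda\in\CP_n}c(\lambda).
\end{equation}
We assume throughout that $\gcd\{k\ge1\colon c_k>0\}=1$, which makes
$\fC_n$ positive for large $n$ (Lemma~\ref{lm:complete}). This is only a
normalization. If the gcd is $g>1$, then $\fC_n=0$ unless $g\mid n$, and
dividing all counts by $g$ turns $P_{gn}$ into the ensemble with weights
$c_{gk}$. \emph{Nothing else is assumed about the weights.} Set
\begin{equation}\label{eq:gamma}
\cF_0(u):=\sum_{k=0}^\infty c_ku^k,\qquad H_0(u):=\ln\cF_0(u),\qquad
\gamma^2:=\int_0^1u^{-1}H_0(u)\,\dif u,
\end{equation}
where $u\ge0$ and the value $+\infty$ is allowed. If $\gamma<\infty$, put
\begin{equation}\label{eq:omega}
\omega^*(x):=\gamma^{-1}H_0(\rme^{-\gamma x}),\qquad x\ge0.
\end{equation}

The following notion is due to Vershik \cite{V}; see also
\cite[Definition~2]{Y}.

\begin{definition}\label{def:erg}
The ensemble is \emph{ergodic} if there are constants $B_n>0$ and a
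non-increasing function $\omega$ on $(0,\infty)$, with
$\int_0^\infty\omega(x)\,\dif x=1$, such that
$n^{-1}B_nY_\lambda(xB_n)\to\omega(x)$ in $P_n$-probability at every
continuity point $x$ of $\omega$. The function $\omega$ is called the
\emph{limit shape}.
\end{definition}

\subsection{Known conditions for ergodicity}

For uniform partitions ($c_k\equiv1$) the limit shape goes back to
Temperley \cite{T}. Vershik \cite{V} found it for several multiplicative
ensembles and asked which multiplicative measures are ergodic. Two general
sufficient conditions are known for the measures \eqref{eq:Pn}; both give
$B_n=\sqrt n$ and $\omega=\omega^*$.

Yakubovich \cite{Y}, who also allows certain unequal weightings of the
parts, requires $\cF_0$ (or a positive power of it) either to have radius
of convergence greater than $1$, or to have radius $1$ and a pole at $u=1$.
Bogachev \cite[Theorems 1.1 and 5.6]{B} admits other singularities. He
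requires an expansion $H_0(u)=\sum_k a_ku^k$ in the unit disk such that,
for some $\delta_*>0$,
\begin{equation}\label{eq:old}
\sum_{k=1}^\infty\frac{|a_k|}{\sqrt k}<\infty,\qquad
H_0(u)-\Re H_0(u\rme^{\rmi t})\ge\delta_*u\,(1-\cos t)
\quad(0<u<1,\ t\in\mathbb R).
\end{equation}
Both proofs combine Fristedt's conditioning device \cite{F} with a local
limit theorem; see also Granovsky \cite{G} for the role of the gcd
condition in such theorems. Yakubovich further shows that a pole inside
the unit disk rules out ergodicity of the unconditioned (grand canonical)
ensemble.

In related work, DeSalvo and Pak \cite{DP} obtain limit shapes for various
restricted partitions. Fatkullin and Slastikov \cite{FS} and Fatkullin and
Xue \cite{FX} classify limit shapes for certain grand canonical ensembles
in which the weights depend on the sizes of the parts. We are not aware of
an earlier necessary and sufficient condition for the measures
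\eqref{eq:Pn}.

\subsection{Statement of the main results}

Our criteria are expressed through the non-decreasing function
\begin{equation}\label{eq:M}
M(t):=\max_{0\le k\le t}\ln c_k\ge0,\qquad t\ge0.
\end{equation}
The first theorem describes the scaling $\sqrt n$ for every choice of
weights.

\begin{theorem}\label{th:1}
\textup{(a)} We have $n^{-1/2}\ln\fC_n\to2\gamma\in(0,\infty]$. Moreover,
$\gamma<\infty$ if and only if $\sum_{k\ge1}(M(k)/k)^2<\infty$.

\textup{(b)} Let $\gamma<\infty$. For any $\delta,\eps>0$ there is
$\kappa>0$ such that, for all large $n$,
\begin{equation}\label{eq:main}
P_n\Bigl\{\sup_{x\ge\delta}\bigl|n^{-1/2}Y_\lambda(x\sqrt n)-\omega^*(x)\bigr|>\eps\Bigr\}
\le\rme^{-\kappa\sqrt n}.
\end{equation}
If $\omega^*(0)<\infty$, the probability in \eqref{eq:main} tends to zero
also for $\delta=0$.

\textup{(c)} Let $\gamma=\infty$. For any $\delta,\eps,\kappa>0$ and all
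large $n$, the bound \eqref{eq:main} holds with $\omega^*$ replaced by $0$.
\end{theorem}

Thus the conclusion of \cite[Theorem~1.1]{B} holds whenever its formula
makes sense, and otherwise there is no non-zero limit at this scale. The
second theorem covers all scalings.

\begin{theorem}\label{th:2}
The ensemble \eqref{eq:Pn} is ergodic if and only if one of the following
mutually exclusive conditions holds.
\begin{itemize}
\item[\textup{(I)}] $\gamma<\infty$. Then $B_n=\sqrt n$ and
$\omega=\omega^*$.
\item[\textup{(II)}] $M$ is regularly varying with index
$\theta\in(\frac12,1)$. Then $B_n=1$ and
\[
\omega(x)=\frac1{\zeta(r)}\sum_{\ell\ge x}\frac1{\ell^{\,r+1}},\qquad
r:=\frac{\theta}{1-\theta}>1 .
\]
\item[\textup{(III)}] $\nu_1/n\to1$ in $P_n$-probability. Then $B_n=1$ and
$\omega=\mathbf 1_{(0,1]}$.
\end{itemize}
The limit shape is unique up to the dilations
$\omega(x)\mapsto b\,\omega(bx)$, $b>0$.
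\end{theorem}

In particular, a limit shape other than a rectangle exists if and only if
the weights satisfy one of the explicit conditions (I), (II). In case (III)
the diagram is essentially a single column. To detect this case, define for
$a,b>0$ (with $\inf\emptyset=\infty$)
\[
\tau(a,b):=\inf\{s>0\colon M(at)+M(bt)\le M(st)\text{ for all large }t\}.
\]

\begin{theorem}\label{th:3}
If \textup{(III)} holds, then $M\not\equiv0$ and $\tau(a,b)\le a+2b$ for all
$a,b>0$. Conversely, if $M\not\equiv0$ and $\tau(a,b)<a+2b$ for all $a,b>0$,
then \textup{(III)} holds.
\end{theorem}

\begin{remark}
Theorem~\ref{th:3} does not decide the case of equality.
Example~\ref{ex:border} shows that no criterion based on the leading-order
asymptotics of $\ln c_k$ can decide it.
\end{remark}

For $\gamma<\infty$ we replace the local limit theorem by a comparison of
exponential rates. This idea is not new: see Petrov \cite{P}, and the large
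deviation theory of Dembo, Vershik and Zeitouni \cite{DVZ}, where the area
of a diagram is also adjusted by hand. For $\gamma=\infty$ the generating
function may diverge everywhere, and we argue differently. We show that
$P_n$ is concentrated on near-optimizers of a deterministic problem, and we
study these by rearranging their counts.

\subsubsection*{Layout.}
Section~\ref{sec2} gives the growth rate of $\fC_n$, and Section~\ref{sec3}
treats the case $\gamma<\infty$. The variational problem is introduced in
Section~\ref{sec4}, which completes the proof of Theorem~\ref{th:1}.
Theorems \ref{th:2} and~\ref{th:3} are proved in Section~\ref{sec5}.
Section~\ref{sec6} contains examples.

\subsubsection*{Some notation.}
The letters $C,C_1,\dots$ denote positive constants independent of $n$.
Regular variation with index $\theta$ means that $M(t)>0$ for large $t$ and
$M(xt)/M(t)\to x^\theta$ as $t\to\infty$, for each $x>0$. We use two
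standard facts. A partition of size at most $n$ has at most $\sqrt{2n}$
non-zero counts, and $\#\CP_n\le\rme^{\pi\sqrt{2n/3}}\le\rme^{3\sqrt n}$
\cite[Theorem~14.5]{A}.

\section{Growth of the partition function}\label{sec2}

\subsection{Completing a partition to a given size}

Fix $d\ge2$, positive integers $k_1,\dots,k_d$ (not necessarily distinct)
with $c_{k_i}>0$, and integers $v_1,\dots,v_d$ with $\sum_iv_ik_i=1$. Put
$b_0:=\prod_ic_{k_i}$ and $\fC_0:=1$.

\begin{lemma}\label{lm:complete}
There is a constant $K$ such that, for all $n\in\NN$,
\[
\fC_n\ge b_0\,n^{-d}\sum_{0\le m\le n-K\sqrt n}\fC_m .
\]
\end{lemma}

\begin{proof}
Choose non-zero, pairwise distinct integers $w_1,\dots,w_d$ with
$\sum_iw_ik_i=0$. This is possible because the rational hyperplane
$\sum_iw_ik_i=0$ differs from each of the hyperplanes $w_i=0$ and
$w_i=w_j$. Let $S:=\sum_ik_i$. Given $\lambda$ with
$N_\lambda\le n-K\sqrt n$, write $n-N_\lambda=qS+\rho$ with $0\le\rho<S$,
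and consider
\[
\ell_i:=q+\rho v_i+tw_i\quad(i=1,\dots,d),\qquad
t\in\bigl\{1,\dots,\lfloor d\sqrt{2n}\rfloor+d^2+1\bigr\}.
\]
Then $\sum_ik_i\ell_i=n-N_\lambda$, and all $\ell_i$ are positive if $K$ is
large enough. At most $d\sqrt{2n}$ values of $t$ make some $\ell_i$ a part
of $\lambda$, and at most $d^2$ values make two of the $\ell_i$ equal.
Choose any other $t$ and add to $\lambda$ exactly $k_i$ parts equal to
$\ell_i$, for each $i$. The result $\lambda'\in\CP_n$ has weight
$b_0c(\lambda)$. Since $\lambda$ is determined by $\lambda'$ and
$(\ell_1,\dots,\ell_d)$, each $\lambda'$ arises at most $n^d$ times.
\end{proof}

\subsection{The product measure $Q_z$ and the asymptotics of $\ln\fC_n$}

Suppose that $\gamma<\infty$, and let $h(t):=H_0(\rme^{-t})$. This function
is positive and non-increasing, with $\int_0^\infty h(t)\,\dif t=\gamma^2$.
Hence it is finite on $(0,\infty)$, where it is also smooth and convex,
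being the logarithm of a Laplace transform. Put
$\cF(z):=\prod_{\ell\ge1}\cF_0(z^\ell)=\sum_m\fC_mz^m$. By monotonicity,
$\alpha\sum_\ell h(\alpha\ell)$ lies between $\int_\alpha^\infty h$ and
$\int_0^\infty h$, so
\begin{equation}\label{eq:F}
\ln\cF(\rme^{-\alpha})\sim\gamma^2/\alpha,\qquad\alpha\to0^+.
\end{equation}
For $0<z<1$, define the probability measure
$Q_z(\lambda):=c(\lambda)z^{N_\lambda}/\cF(z)$ on the set of all partitions,
with expectation $E_z$. Under $Q_z$ the counts are independent, with
$Q_z\{\nu_\ell=k\}=c_kz^{k\ell}/\cF_0(z^\ell)$. Moreover,
$P_n=Q_z(\,\cdot\mid\CP_n)$.

We use Chernoff's bound in the following form.

\begin{lemma}\label{lm:chernoff}
Let $X_n$ be random variables such that
$n^{-1/2}\ln E\rme^{sX_n}\to\Psi(s)$ for $s$ near $0$, where $\Psi$ is
differentiable at $0$. For each $\eps>0$ there is $\kappa>0$ such that the
event $|n^{-1/2}X_n-\Psi'(0)|>\eps$ has probability at most
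$\rme^{-\kappa\sqrt n}$ for large $n$.
\end{lemma}

\begin{proof}
Apply Markov's inequality to $\rme^{\pm sX_n}$, with $s>0$ so small that
$\Psi(\pm s)\le\pm s\Psi'(0)+s\eps/2$.
\end{proof}

\begin{proposition}\label{pr:growth}
For any weights, $n^{-1/2}\ln\fC_n\to2\gamma$.
\end{proposition}

\begin{proof}
Let $\gamma<\infty$ and $z=\rme^{-\beta/\sqrt n}$. Taking $\beta=\gamma$ in
$\fC_n\le\cF(z)z^{-n}$ and using \eqref{eq:F}, we get
$\limsup n^{-1/2}\ln\fC_n\le2\gamma$.

Now take $\beta>\gamma$. By \eqref{eq:F}, Lemma~\ref{lm:chernoff} applies to
$X_n=N_\lambda/\sqrt n$ with $\Psi(s)=\gamma^2/(\beta-s)-\gamma^2/\beta$.
Thus $N_\lambda/n\to\gamma^2/\beta^2<1$ in $Q_z$-probability. If
$0<a<\gamma^2/\beta^2$, then for large $n$
\[
\tfrac12\le Q_z\{an\le N_\lambda\le n-K\sqrt n\}
\le\frac{z^{an}}{\cF(z)}\sum_{m\le n-K\sqrt n}\fC_m .
\]
Lemma~\ref{lm:complete} gives
$\liminf n^{-1/2}\ln\fC_n\ge\gamma^2/\beta+a\beta$. Let
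$a\uparrow\gamma^2/\beta^2$ and then $\beta\downarrow\gamma$.

If $\gamma=\infty$, replace $c_k$ by $0$ for all $k>J$, where
$J\ge\max_ik_i$. This does not increase $\fC_n$. The new weights have a
finite constant $\gamma_J$, and $\gamma_J\to\infty$ as $J\to\infty$ by
monotone convergence.
\end{proof}

\section{The limit shape for finite $\gamma$}\label{sec3}

In this section $\gamma<\infty$, and we prove Theorem~\ref{th:1}(b).

\subsection{Exponential concentration}

Let $z=\rme^{-\alpha}$ with $\alpha=\gamma/\sqrt n$. By
Proposition~\ref{pr:growth} and \eqref{eq:F},
\begin{equation}\label{eq:subexp}
Q_z(\CP_n)=\fC_nz^n/\cF(z)=\rme^{-o(\sqrt n)}.
\end{equation}
For $x>0$ and $|s|<\gamma x$, comparison of monotone sums with integrals
gives
\[
\frac1{\sqrt n}\ln E_z\rme^{sY_\lambda(x\sqrt n)}
=\frac1{\sqrt n}\sum_{\ell\ge x\sqrt n}\bigl(h(\alpha\ell-s)-h(\alpha\ell)\bigr)
\to\frac1\gamma\int_{\gamma x-s}^{\gamma x}h(t)\,\dif t .
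\]
The derivative of the limit at $s=0$ is $\omega^*(x)$, so
Lemma~\ref{lm:chernoff} applies at each fixed $x$.

Choose $\delta=x_0<\dots<x_J$ so that $\omega^*(x_J)$ and all the differences
$\omega^*(x_{j-1})-\omega^*(x_j)$ are at most $\eps/2$. By monotonicity, the
event in \eqref{eq:main} forces a deviation greater than $\eps/2$ at some
$x_j$. Its $Q_z$-probability is therefore at most $\rme^{-2\kappa\sqrt n}$
for some $\kappa>0$ and all large $n$. Dividing by \eqref{eq:subexp} proves
\eqref{eq:main}.

\subsection{Convergence up to the origin}

Suppose now that $\omega^*(0)<\infty$, that is, $\sum_kc_k<\infty$. Here we
need a local estimate, and we follow the usual Fourier argument (cf.\
\cite[Section~5]{B}). By \eqref{eq:F} and convexity,
$E_zN_\lambda=-\frac{\dif}{\dif\alpha}\ln\cF(\rme^{-\alpha})\sim\gamma^2/\alpha^2$.
So we can choose $z=\rme^{-\alpha}$ with $E_zN_\lambda=n$ and
$\alpha\sim\gamma/\sqrt n$.

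\begin{lemma}\label{lm:dom}
For large $n$, we have $P_n(\mathcal A)\le C\,Q_z(\mathcal A)$ for every event
$\mathcal A$ determined by the counts $\nu_\ell$ with $\ell\le1/\alpha$.
\end{lemma}

\begin{proof}
Since $\sum_\ell\ell^q\rme^{-t\ell}=O(t^{-q-1})$ uniformly in $t>0$, we have
\[
\sum_\ell\ell^qE_z\nu_\ell^q\le\sum_{k\ge1}c_kk^q\sum_\ell\ell^q\rme^{-\alpha k\ell}
=O(\alpha^{-q-1}),\qquad q=2,3.
\]
Let $I:=\NN\cap(1/\alpha,2/\alpha]$ and $N_I:=\sum_{\ell\in I}\ell\nu_\ell$.
For $\ell\in I$, the probabilities that $\nu_\ell$ equals $0,k_1,\dots,k_d$
are bounded away from zero. Hence the variance $\sigma^2$ of $N_\lambda$ is
of exact order $\alpha^{-3}$. By Lyapunov's theorem, $(N_\lambda-n)/\sigma$
is asymptotically standard normal.

Next, $|1-\rme^{\rmi s}|\le\sum_j|v_j|\,|1-\rme^{\rmi k_js}|$, so for
$\ell\in I$
\[
1-|E_z\rme^{\rmi s\nu_\ell}|^2\ge C_1\sum_j(1-\cos k_js)\ge C_2(1-\cos s).
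\]
Also, for small $\alpha$ and $|t|\le\pi$,
\[
\sum_{\ell\in I}(1-\cos\ell t)\ge C_3\min\{t^2\alpha^{-3},\alpha^{-1}\}.
\]
Indeed, for $|t|\le\pi\alpha/2$ we use $1-\cos\ell t\ge2(\ell t/\pi)^2$. For
$\pi\alpha/2\le|t|\le2\pi\alpha$, the sum multiplied by $\alpha$ is a Riemann
sum for $\int_1^2(1-\cos(xt/\alpha))\,\dif x$, which is bounded away from zero.
For $|t|\ge2\pi\alpha$ we use
$|\sum_{\ell\in I}\rme^{\rmi\ell t}|\le\pi/|t|\le1/(2\alpha)$. Consequently,
\[
|E_z\rme^{\rmi tN_\lambda}|\le|E_z\rme^{\rmi tN_I}|
\le\rme^{-C_4t^2\sigma^2}+\rme^{-C_4/\alpha},\qquad|t|\le\pi.
\]
Fourier inversion gives $\max_mQ_z\{N_I=m\}=O(1/\sigma)$. Together with
asymptotic normality and dominated convergence, it also gives
$\sigma Q_z(\CP_n)\to(2\pi)^{-1/2}$. Finally, conditioning on the counts
outside $I$ shows that
$Q_z(\mathcal A\cap\CP_n)\le Q_z(\mathcal A)\max_mQ_z\{N_I=m\}$.
\end{proof}

Let $0<\delta<1/(2\gamma)$. Since $E_z\nu_\ell=-h'(\alpha\ell)$ and $-h'$ is
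decreasing,
\[
E_z\bigl[Y_\lambda(0)-Y_\lambda(\delta\sqrt n)\bigr]
\le\alpha^{-1}\bigl(h(0)-h(\alpha\delta\sqrt n)\bigr).
\]
By Lemma~\ref{lm:dom} and Markov's inequality,
\[
\limsup_{n\to\infty}P_n\{Y_\lambda(0)-Y_\lambda(\delta\sqrt n)>\eps\sqrt n\}
\le C\eps^{-1}\bigl(\omega^*(0)-\omega^*(\delta)\bigr).
\]
The right-hand side tends to zero as $\delta\to0$. In view of
\eqref{eq:main} and the monotonicity of $Y_\lambda$, this completes the proof
of Theorem~\ref{th:1}(b).

\section{A variational problem}\label{sec4}

\subsection{The maximal weight and its superadditivity}

An \emph{array} is a finitely supported sequence $\bx=(x_\ell)_{\ell\ge1}$ of
non-negative reals. Define its \emph{mass} $N(\bx)$, its \emph{score}
$U(\bx)$, and the maximal score $W$ by
\[
N(\bx):=\sum_\ell\ell x_\ell,\qquad U(\bx):=\sum_\ell M(x_\ell),\qquad
W(t):=\sup\{U(\bx)\colon N(\bx)\le t\}.
\]
Permuting the entries does not change the score. Clearly $M\le W$, and
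$W=0$ on $[0,1)$. Replacing each $x_\ell$ by an integer $k\le x_\ell$ that
maximizes $c_k$, we see that $W(t)=\max\{\ln c(\lambda)\colon N_\lambda\le t\}$.
Hence
\begin{equation}\label{eq:CW}
\fC_n\le\rme^{W(n)+3\sqrt n},\qquad\rme^{W(t)}\le\sum_{m\le t}\fC_m .
\end{equation}
By Proposition~\ref{pr:growth}, it follows that
\begin{equation}\label{eq:dich}
W(t)=O(\sqrt t)\ \text{ if }\gamma<\infty,\qquad
W(t)/\sqrt t\to\infty\ \text{ if }\gamma=\infty.
\end{equation}

For an array $\bx$, let $y(u):=\#\{\ell\colon x_\ell>u\}$. Then
\begin{equation}\label{eq:layer}
N(\bx)=\int_0^\infty\sum_{\ell\colon x_\ell>u}\ell\ \dif u
\ge\frac12\int_0^\infty y(u)\bigl(y(u)+1\bigr)\,\dif u,
\end{equation}
with equality if $\bx$ is non-increasing.

\begin{lemma}\label{lm:super}
For all $s,t\ge0$,
\[
W\bigl((\sqrt s+\sqrt t)^2\bigr)\ge W(s)+W(t).
\]
In particular, $W(j^2t)\ge jW(t)$ for $j\in\NN$, and
$W(xt)\le2\sqrt x\,W(t)$ for $0<x\le1$.
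\end{lemma}

\begin{proof}
Take arrays of masses at most $s$ and $t$, with associated functions $y_1$
and $y_2$. Pool their entries and list them in non-increasing order. The
scores add up, and the new array has the function $y_1+y_2$. By
\eqref{eq:layer} and the Cauchy--Schwarz inequality, its mass is at most
$s+t+\int y_1y_2\le s+t+2\sqrt{st}$. The second claim follows by induction,
and the third by taking $j=\lfloor x^{-1/2}\rfloor$.
\end{proof}

\subsection{Finiteness of $\gamma$ in terms of the weights}

Together with Proposition~\ref{pr:growth}, the next result proves
Theorem~\ref{th:1}(a).

\begin{proposition}\label{pr:crit}
We have $\gamma<\infty$ if and only if $\sum_k(M(k)/k)^2<\infty$.
\end{proposition}

\begin{proof}
Put $A_j:=2^{-j/2}M(2^j)$, $j\ge0$. Since $M$ is monotone, the series
converges if and only if $\sum_jA_j^2<\infty$.

For an array $\bx$, let $y_j:=\#\{\ell\colon x_\ell\ge2^j\}$. Then
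$U(\bx)\le\sum_jy_jM(2^{j+1})$, and $N(\bx)\ge\frac14\sum_j2^jy_j^2$ by
\eqref{eq:layer}. The Cauchy--Schwarz inequality gives
$W(t)^2\le8t\sum_jA_j^2$. By \eqref{eq:dich}, convergence of the series
implies $\gamma<\infty$.

Conversely, let $W(t)\le C\sqrt t$ for all $t$, and put
$\Sigma_J:=\sum_{j\le J}A_j^2$. Consider the non-increasing array with
$m_j:=\lfloor L2^{-j/2}A_j\rfloor$ entries equal to $2^j$, for $0\le j\le J$.
As $L\to\infty$, its score is $L\Sigma_J+O(1)$. Its mass is at most
\[
\int_0^\infty y(u)^2\,\dif u=\sum_{i,j\le J}m_im_j2^{\min(i,j)}
\le L^2\sum_{i,j\le J}A_iA_j2^{-|i-j|/2}\le6L^2\Sigma_J .
\]
Hence $\Sigma_J\le6C^2$ for every $J$.
\end{proof}

\subsection{Near-optimal partitions}\label{sec4.3}

For the rest of this section let $\gamma=\infty$. Call $\lambda\in\CP_n$
\emph{$T$-optimal} if
\[
\ln c(\lambda)\ge W(n-K\sqrt n)-T\sqrt n .
\]
Lemma~\ref{lm:complete} and \eqref{eq:CW} give
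$\fC_n\ge b_0n^{-d}\rme^{W(n-K\sqrt n)}$. Since $\#\CP_n\le\rme^{3\sqrt n}$, we
obtain for large $n$
\begin{equation}\label{eq:opt}
P_n\{\lambda\text{ is not $T$-optimal}\}\le\rme^{-(T-4)\sqrt n}.
\end{equation}

A \emph{near-optimal sequence} is a sequence of $T$-optimal partitions of
$n$, where $T$ is fixed and $n$ runs through an infinite set. We write
$\nu=(\nu_\ell)$ for the array of counts of its member of size $n$, and put
$U_n:=U(\nu)$. By \eqref{eq:opt}, a statistic that has the same limit along
all near-optimal sequences converges to this limit in $P_n$-probability.

The following lemma says that mass cannot be saved without a substantial loss
of score.

\begin{lemma}\label{lm:save}
Along a near-optimal sequence, for each $\eps\in(0,1)$ and all large $n$,
\begin{equation}\label{eq:save}
U_n\ge W\bigl((1-\eps)n\bigr)+W(\eps^2n/25).
\end{equation}
Consequently:
\begin{itemize}
\item[\textup{(i)}] for any $\eps,C>0$ and all large $n$, every array of mass
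at most $(1-\eps)n$ has score less than $U_n-C\sqrt n$;
\item[\textup{(ii)}] for large $n$, every array of mass at most $n/8$ has score
at most $U_n/2$;
\item[\textup{(iii)}] if $\nu_\ell/n\to q_\ell$ for every $\ell$, then
$q_1\ge q_2\ge\cdots$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\sqrt{1-\eps}+2\eps/5<1$, Lemma~\ref{lm:super} gives for large $n$
\[
W(n-K\sqrt n)\ge W\bigl((1-\eps)n\bigr)+2W(\eps^2n/25).
\]
Also $U_n\ge\ln c(\lambda)$, and $W(\eps^2n/25)/\sqrt n\to\infty$ by
\eqref{eq:dich}. This proves \eqref{eq:save} and (i). Claim (ii) follows from
$2W(n/8)\le W(n/2)\le U_n$. Finally, if $q_\ell<q_{\ell+1}$, then swapping
$\nu_\ell$ and $\nu_{\ell+1}$ saves a fixed proportion of the mass and keeps
the score, contrary to~(i).
\end{proof}

\subsection{Proof of Theorem \ref{th:1}(c)}

Fix $\delta>0$ and put $N^\delta:=\sum_{\ell\ge\delta\sqrt n}\ell\nu_\ell$. We
claim that $N^\delta=o(n)$ along every near-optimal sequence.

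Let $L:=8/\delta^2$ and erase all entries $\nu_\ell\le L$. The score falls by
at most $M(L)\sqrt{2n}$. The number $D$ of surviving non-zero entries
satisfies $LD^2/2\le n$, so $D\le\delta\sqrt n/2$. Move each surviving entry
at a position $\ell\ge\delta\sqrt n$ to a vacant position in $\{1,\dots,D\}$.
There are enough such positions, since only $D$ entries remain. The new array
has mass at most $n-N^\delta/2$ and score $U_n-O(\sqrt n)$, so the claim
follows from Lemma~\ref{lm:save}(i).

Thus, for fixed $T$ and large $n$, every $T$-optimal partition satisfies
\[
\sup_{x\ge\delta}n^{-1/2}Y_\lambda(x\sqrt n)\le N^\delta/(\delta n)\le\eps.
\]
It remains to use \eqref{eq:opt} with $T=\kappa+4$.\qed

\section{Ergodicity under an arbitrary scaling}\label{sec5}

\subsection{The distribution of mass}

Given $B_n$, associate with $\lambda\in\CP_n$ the probability measure
\[
\mu_\lambda:=\frac1n\sum_\ell\ell\nu_\ell\,\delta_{\ell/B_n}
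\]
on $(0,\infty)$. With $\widetilde Y(x):=n^{-1}B_nY_\lambda(xB_n)$, we have
$\mu_\lambda(\dif x)=-x\,\dif\widetilde Y(x)$ and
$\widetilde Y(x)=\int_{[x,\infty)}u^{-1}\mu_\lambda(\dif u)$. If $\omega$ has
unit area, then $\mu(\dif x):=-x\,\dif\omega(x)$ is also a probability measure
on $(0,\infty)$. Vague convergence of probability measures to a probability
measure is weak convergence. Hence Definition~\ref{def:erg} is equivalent to
the weak convergence $\mu_\lambda\to\mu$, in $P_n$-probability, to a
non-random probability measure $\mu$ on $(0,\infty)$.

If two scalings $B_n$ and $B_n'$ both work, tightness keeps $B_n/B'_n$ away
from $0$ and $\infty$. Passing to a convergent subsequence of these ratios, we
see that the two limits differ by a dilation. This is the uniqueness claim in
Theorem~\ref{th:2}.

In Sections \ref{sec5.2} and~\ref{sec5.3} we assume that $\gamma=\infty$ and
that the ensemble is ergodic. By \eqref{eq:opt}, we can fix a near-optimal
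sequence, \emph{defined for all large $n$}, along which $\mu_\lambda\to\mu$.

\subsection{The horizontal scale is bounded}\label{sec5.2}

\begin{lemma}\label{lm:bounded}
The sequence $B_n$ has a finite positive limit.
\end{lemma}

\begin{proof}
\emph{Step 1: $B_n$ does not tend to infinity.} Suppose that it does. Put
\[
G(t):=\sup_{0<x\le t}M(x)/\sqrt x,
\]
and choose $R>1$ with $\mu\bigl((1/R,R)\bigr)>7/8$. By
Lemma~\ref{lm:save}(ii), for large $n$ the entries with
$B_n/R\le\ell\le RB_n$ carry at least half of the score. Each of them is at
most $Rn/B_n$. Over this range of $\ell$ we have $\sum\ell^{-1}\le R^2$, so
$\sum\sqrt{\nu_\ell}\le R\sqrt n$ by the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{eq:upper}
U_n\le2R\sqrt n\;G(Rn/B_n).
\end{equation}
Since $U_n/\sqrt n\to\infty$, the function $G$ is unbounded.

Fix an integer $j>8R^2$. Some residue class of positions modulo $j$ carries
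score at most $U_n/j$. Delete these positions, close the gaps, and then shift
all entries one place to the right. An entry at position $\ell$ ends up at a
position at most $(1-1/j)\ell+2$. Place the entry $n/(2j)$ at the vacant
position $1$. Note that $\sum_\ell\nu_\ell=o(n)$, because $B_n\to\infty$ and the
measures $\mu_\lambda$ are tight on $(0,\infty)$. So the new array has mass at
most $(1-1/(2j)+o(1))\,n$, while its score is at least
$(1-1/j)U_n+M(n/(2j))$. Lemma~\ref{lm:save}(i) gives, for large $n$,
\begin{equation}\label{eq:lower}
M\bigl(n/(2j)\bigr)\le U_n/j .
\end{equation}

As $G$ is unbounded and $M(x)=M(\lfloor x\rfloor)$, there are arbitrarily large
integers $k$ with $G(k)=M(k)/\sqrt k>0$. Take $n=2jk$. For large $k$ we have
$Rn/B_n\le k$, so \eqref{eq:upper} and \eqref{eq:lower} yield
\[
M(k)\le\frac{2R\sqrt{2jk}}{j}\,G(k)=2R\sqrt{2/j}\;M(k)<M(k),
\]
a contradiction.

\emph{Step 2: if $B_n\to\infty$ along a subsequence, then $\mu$ has no atoms.}
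Suppose that $\mu\{x_0\}=a>0$. Along this subsequence there are intervals
$I_n$ of $o(B_n)$ consecutive positions, all of the form $(x_0+o(1))B_n$, whose
entries have total mass $(a+o(1))n$. Move this block so that it starts at
$p:=\lceil x_0B_n/2\rceil$, and shift the entries with $p\le\ell<\min I_n$ to
the right by $\#I_n$ places. Moving the block saves mass $(a/2+o(1))n$. The
shift costs at most $\#I_n\cdot n/p=o(n)$. The score is unchanged, which
contradicts Lemma~\ref{lm:save}(i).

\emph{Step 3: conclusion.} Since $\mu_\lambda$ is carried by $[1/B_n,\infty)$,
tightness gives $\liminf B_n>0$. By Step~1, the sequence $B_n$ therefore has a
limit point $B\in(0,\infty)$. For any such point, $\mu$ is carried by
$\{\ell/B\colon\ell\in\NN\}$, and $\nu_\ell/n\to\mu\{\ell/B\}/\ell$ along the
corresponding subsequence. Lemma~\ref{lm:save}(iii) shows that $\mu\{1/B\}>0$.
Thus $1/B$ is the least point of the support of $\mu$, which determines $B$. By
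Step~2, infinity is not a limit point.
\end{proof}

\subsection{Regular variation of $M$}\label{sec5.3}

By Lemma~\ref{lm:bounded} we may take $B_n=1$. Then
\[
\nu_\ell/n\to q_\ell\quad(\ell\in\NN),\qquad q_1\ge q_2\ge\cdots,\qquad
\sum_\ell\ell q_\ell=1 .
\]

\begin{lemma}\label{lm:RV}
If $q_2>0$, then $M$ is regularly varying with index $\theta\in(\frac12,1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: compactness.} We have $q_1<1$. Fix $q_1<a<a'<1$, and $J$ with
$\sum_{\ell>J}\ell q_\ell<1/8$. By Lemma~\ref{lm:save}, for all large $n$,
\[
W(a'n)\le U_n\le2\sum_{\ell\le J}M(\nu_\ell)\le2J\,M(an).
\]
Taking $n=\lfloor t/a\rfloor$, we find $\beta>1$ such that
\[
M(\beta t)\le W(\beta t)\le2J\,M(t)\qquad\text{for all large }t.
\]
In particular $M(t)>0$ for large $t$. By iteration, for each $x>0$ the ratio
$M(xt)/M(t)$ stays away from $0$ and $\infty$ as $t\to\infty$. Moreover,
Lemma~\ref{lm:super} gives $M(xt)\le W(xt)\le4J\sqrt x\,M(t)$ for $x\le1$.

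By Helly's theorem, every sequence tending to infinity has a subsequence
$(t_i)$ along which $M(xt_i)/M(t_i)\to m_0(x)$ for all $x\ge0$. Put
$m(x):=m_0(x+)$. The function $m$ is non-decreasing and right-continuous, with
$m(0)=0$ and $0<m(x)<\infty$ for $x>0$.

\emph{Step 2: an exchange inequality.} We claim that for $\ell\ge2$, $t>0$ and
$x,y\ge0$,
\begin{equation}\label{eq:exch}
m(x)+m(y)\le m(tq_1)+m(tq_\ell)\qquad\text{if }\ x+\ell y\le t(q_1+\ell q_\ell).
\end{equation}
Let $t'>t$, and choose $x'>x$ and $y'>y$ with
$x'+\ell y'<t'(q_1+\ell q_\ell)$. In the array of size
$n=\lfloor t't_i\rfloor$, replace $\nu_1$ and $\nu_\ell$ by $x't_i$ and
$y't_i$. This saves a fixed proportion of the mass. By Lemma~\ref{lm:save}(i),
for large $i$,
\[
M(x't_i)+M(y't_i)\le M(\nu_1)+M(\nu_\ell).
\]
Dividing by $M(t_i)$ and letting $i\to\infty$ gives
$m(x)+m(y)\le m(t'q_1)+m(t'q_\ell)$. Now let $t'\downarrow t$.

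\emph{Step 3: a functional equation.} Let $\ell\ge2$ and $q_\ell>0$. Choose
$0<u_1<u_2$ such that $m$ is continuous at $u_1q_1$, $u_2q_1$, $u_1q_\ell$ and
$u_2q_\ell$. The function
\[
s\mapsto\int_{u_1}^{u_2}\bigl(m(tq_1-\ell s)+m(tq_\ell+s)\bigr)\,\dif t
\]
is differentiable at $s=0$, and has a local maximum there by \eqref{eq:exch}.
Hence
\[
\frac{\ell}{q_1}\bigl(m(u_2q_1)-m(u_1q_1)\bigr)
=\frac1{q_\ell}\bigl(m(u_2q_\ell)-m(u_1q_\ell)\bigr).
\]
Let $u_1\to0$ and use right-continuity. With $\rho_\ell:=q_\ell/q_1$, we obtain
\begin{equation}\label{eq:func}
m(\rho_\ell x)=\ell\rho_\ell\,m(x),\qquad x>0.
\end{equation}

\emph{Step 4: solving the equation.} Take $\ell=2$. Since $\rho_2\le1$ and $m$
is monotone, $2\rho_2\le1$. Equality is impossible because $m(0+)=0$. So there
is a unique $\theta\in(0,1)$ with $\rho_2=2^{-1/(1-\theta)}$. The function
$f(x):=x^{-\theta}m(x)$ satisfies $f(\rho_2x)=f(x)$, and therefore lies between
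two positive constants.

Suppose that $q_\ell=0$ for some $\ell$. Then \eqref{eq:exch} gives
$m(s)\le m(tq_1)-m(tq_1-\ell s)$ for small $s>0$. Choosing $t$ so that the
monotone function $m$ has a finite derivative at $tq_1$, we get $m(s)=O(s)$ as
$s\to0$. This is impossible, since $f$ is bounded away from zero and
$\theta<1$.

Thus \eqref{eq:func} holds for every $\ell$, that is,
$f(\rho_\ell x)=\ell\rho_\ell^{1-\theta}f(x)$. The two-sided bound on $f$ forces
$\rho_\ell=\ell^{-1/(1-\theta)}$. These numbers generate a dense multiplicative
subgroup of $(0,\infty)$, under which $f$ is invariant. Being right-continuous,
$f$ is constant. So $m$ is continuous, $m_0=m$, and $m_0(1)=1$ gives
$m_0(x)=x^\theta$.

The index $\theta$ is determined by $q_2/q_1$ and does not depend on $(t_i)$.
Hence $M$ is regularly varying with index $\theta$. Finally,
$\sum_\ell\ell\rho_\ell<\infty$ implies $\theta>\frac12$.
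\end{proof}

\subsection{Proofs of Theorems \ref{th:2} and \ref{th:3}}

Both proofs use the following tail estimate. Suppose that for some
$\theta_0\in(\frac12,1)$ and $x_0\ge1$,
\begin{equation}\label{eq:potter}
M(x)\le C\,M(t)\,(x/t)^{\theta_0},\qquad x_0\le x\le t.
\end{equation}
Since $M=0$ on $[0,1)$ and $M\le M(x_0)$ on $[1,x_0]$, this extends, with a
larger $C$, to all $0\le x\le t$ with $t\ge x_0$. By H\"older's inequality,
every partition of $n$ satisfies
\begin{equation}\label{eq:tail}
\sum_{\ell>J}(\nu_\ell/n)^{\theta_0}
\le\Bigl(\sum_{\ell>J}\ell^{-\theta_0/(1-\theta_0)}\Bigr)^{1-\theta_0},
\end{equation}
and the right-hand side tends to zero as $J\to\infty$.

\begin{proof}[Proof of Theorem \ref{th:2}]
Suppose that the ensemble is ergodic and (I) fails. By Lemmas \ref{lm:bounded}
and~\ref{lm:RV}, either (II) holds or $q_2=0$. In the latter case $q_1=1$, which
is (III).

Conversely, (I) implies ergodicity by Theorem~\ref{th:1}(b), because
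$\int_0^\infty\omega^*=\gamma^{-2}\int_0^\infty h=1$. Condition (III) implies it
trivially.

Assume (II). Then $\gamma=\infty$ by Proposition~\ref{pr:crit}, and
\eqref{eq:potter} holds for any $\theta_0\in(\frac12,\theta)$ by Potter's bounds
\cite[Theorem~1.5.6]{BGT}. Consider a near-optimal sequence along which
$\nu_\ell/n\to q_\ell$ for every $\ell$; then $\sum_\ell\ell q_\ell\le1$. Regular
variation, \eqref{eq:potter} and \eqref{eq:tail} give
$U_n/M(n)\to\sum_\ell q_\ell^\theta$.

Let $q_\ell^*:=\ell^{-r-1}/\zeta(r)$, so that $\sum_\ell\ell q^*_\ell=1$. Apply
Lemma~\ref{lm:save}(i) to the array $\bigl((1-\eps)q_\ell^*n\bigr)_{\ell\le J}$,
and then let $\eps\to0$ and $J\to\infty$. We get
\[
\sum_\ell q_\ell^\theta\ge\sum_\ell(q_\ell^*)^\theta=\zeta(r)^{1-\theta}.
\]
On the other hand, H\"older's inequality gives
\[
\sum_\ell q_\ell^\theta=\sum_\ell(\ell q_\ell)^\theta\ell^{-\theta}
\le\Bigl(\sum_\ell\ell q_\ell\Bigr)^{\theta}\zeta(r)^{1-\theta}
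\le\zeta(r)^{1-\theta},
\]
with equality throughout only if $q_\ell=q_\ell^*$ for all $\ell$. By a diagonal
argument, $\nu_\ell/n\to q^*_\ell$ along every near-optimal sequence, hence in
$P_n$-probability. As $\sum_\ell\ell q_\ell^*=1$, the measures $\mu_\lambda$ with
$B_n=1$ converge, and the limit shape is as stated.

Finally, no shape of one type is a dilation of a shape of another type. By
uniqueness, the three cases are mutually exclusive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Assume (III). Then $\gamma=\infty$ by Theorem~\ref{th:2}, so $M\not\equiv0$ by
Proposition~\ref{pr:crit}. Take a near-optimal sequence, defined for all large
$n$, with $n-\nu_1=o(n)$. Since $U_n\le M(n)+W(n-\nu_1)$, the inequality
\eqref{eq:save} gives
\[
W\bigl((1-\eps)n\bigr)\le M(n)
\]
for each $\eps\in(0,1)$ and all large $n$. Let $s>a+2b$ and
$n=\lfloor st\rfloor$. For small $\eps$ and large $t$, the array
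$(at,bt,0,\dots)$ has mass at most $(1-\eps)n$. Hence $M(at)+M(bt)\le M(st)$,
and so $\tau(a,b)\le a+2b$.

Conversely, assume that $M\not\equiv0$ and $\tau(a,b)<a+2b$ for all $a,b>0$.
Taking $a=b=1$, we get $M(3t)\ge2M(t)>0$ for large $t$. By iteration,
\eqref{eq:potter} holds with $\theta_0=\ln2/\ln3>\frac12$. In particular,
$\gamma=\infty$ by Proposition~\ref{pr:crit}. Consider a near-optimal sequence
along which $\nu_\ell/n\to q_\ell$ for every $\ell$. It suffices to show that
$q_1=1$.

Suppose that $q_2>0$; then $q_1>0$ too. Since $\tau$ is homogeneous of degree
one, there are $\eps>0$ and $s$ with
\[
\tau\bigl((1+\eps)q_1,(1+\eps)q_2\bigr)<s<q_1+2q_2 .
\]
Replacing $(\nu_1,\nu_2)$ by $(sn,0)$ then saves a fixed proportion of the mass
without lowering the score. This contradicts Lemma~\ref{lm:save}(i).

So $q_\ell=0$ for all $\ell\ge2$, by Lemma~\ref{lm:save}(iii), and
\eqref{eq:tail} gives $\sum_{\ell\ge2}(\nu_\ell/n)^{\theta_0}\to0$. Fix $\eta>0$
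and use \eqref{eq:potter} with $t=\eta n$. We obtain
$\sum_{\ell\ge2}M(\nu_\ell)\le M(\eta n)$ for large $n$. Thus the array
$(\nu_1,\eta n,0,\dots)$ has score at least $U_n$, and Lemma~\ref{lm:save}(i)
forces $q_1+2\eta\ge1$. As $\eta$ is arbitrary, $q_1=1$.
\end{proof}

\section{Examples}\label{sec6}

If $M$ is regularly varying with index $\theta>0$, then
$\tau(a,b)=(a^\theta+b^\theta)^{1/\theta}$. This is less than $a+2b$ when
$\theta\ge1$, whereas $\tau(1,1)=4>3$ when $\theta=\frac12$. So Theorems
\ref{th:1}--\ref{th:3} settle every regularly varying case, as shown in
Table~\ref{t1}.

\begin{table}[ht]
\centering
\caption{Ergodicity when $M$ is regularly varying with index $\theta$.}\label{t1}
\vspace{.4pc}
\begin{tabular}{|c|c|c|}
\hline
Condition & $B_n$ & Limit shape\\
\hline\hline
$\theta<\frac12$ & $\sqrt n$ & $\omega^*$\\
$\theta=\frac12$, \ $\sum_k(M(k)/k)^2<\infty$ & $\sqrt n$ & $\omega^*$\\
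$\theta=\frac12$, \ $\sum_k(M(k)/k)^2=\infty$ & --- & none\\
$\frac12<\theta<1$ & $1$ & staircase (II)\\
$\theta\ge1$ & $1$ & unit square (III)\\
\hline
\end{tabular}
\end{table}

For instance, the weights $c_k=\exp\bigl(\sqrt k/\ln^\beta(k+1)\bigr)$,
$k\ge1$, give an ergodic ensemble exactly when $\beta>\frac12$.

\begin{example}
Let $S\subset\NN$ be any set with gcd $1$, and consider uniformly random
partitions whose non-zero counts all lie in $S$. Then $M\equiv0$, so the limit
shape is \eqref{eq:omega} with $\cF_0(u)=1+\sum_{k\in S}u^k$. If $S$ is the set
of primes, then $\cF_0$ has a non-polar singularity at $u=1$, and the second
condition in \eqref{eq:old} fails because $c_1=0$. So neither \cite{B} nor
\cite{Y} applies.
\end{example}

\begin{example}
Let $\cF_0(u)=\exp\bigl(u(1-u)^{-r}\bigr)$ with $r>0$, as in
\cite[Examples 6.3 and 6.4]{B}. The conditions \eqref{eq:old} hold only for
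$r<\frac12$.

Here $H_0(\rme^{-t})\sim t^{-r}$ as $t\to0^+$. By Kohlbecker's Tauberian theorem
\cite[Theorem~4.12.1]{BGT}, this implies
$\ln\sum_{k\le x}c_k\sim Cx^{r/(r+1)}$. The left-hand side differs from $M(x)$
by at most $\ln(x+1)$, so $\theta=r/(r+1)$. There are three regimes.
\begin{itemize}
\item For $0<r<1$, the limit shape is
$\gamma^{-1}\rme^{-\gamma x}(1-\rme^{-\gamma x})^{-r}$ with
$\gamma=(1-r)^{-1/2}$.
\item For $r=1$, the ensemble is not ergodic under any scaling.
\item For $r>1$, the parts equal to $\ell$ carry the limiting fraction
$\ell^{-r}/\zeta(r)$ of the mass.
\end{itemize}
\end{example}

\begin{example}\label{ex:border}
We construct two ensembles with asymptotically equivalent $\ln c_k$. The first
satisfies (III), and the second is not ergodic.

For $j\ge2$ let $s_j:=(j!)^3$ and $I_j:=[s_j,js_j]$. Let $\phi_1$ and $\phi_2$ be
continuous piecewise linear functions that vanish at $0$ and have slope $1$
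outside $\bigcup_jI_j$. On $I_j$, let $\phi_1$ have slope $2$ and let $\phi_2$ have
slope $2+j^{-1/2}$. Then $\phi_1(k)\sim\phi_2(k)$ as $k\to\infty$.

First take $c_k=\rme^{\phi_1(k)}$. For large $j$ and $s_j\le k\le s_{j+1}$,
\[
2k-\phi_1(k)\ge s_j-(j-1)s_{j-1}\ge s_j/2\ge\sqrt k/2 .
\]
Hence $\cF_0(\rme^{-2})<\infty$, and so
$\prod_{\ell\ge2}\cF_0(\rme^{-\ell})<\infty$. Since $c_{n-m}\le c_n\rme^{-m}$ and
$\fC_n\ge c_n$,
\[
P_n\{n-\nu_1=m\}\le\rme^{-m}\sum_{\lambda\in\CP_m\colon\nu_1=0}c(\lambda).
\]
The right-hand side does not depend on $n$, and its sum over $m$ is the
convergent product above. Thus $n-\nu_1$ is tight, and (III) holds.

Now take $c_k=\rme^{\phi_2(k)}$, and let $x=js_j$ and $n=4x$. The slope of
$\phi_2$ is $1$ on $[x,n]$ and at most $3$ everywhere. For
$\lambda=(1^{2x}2^{x})$ we have
\[
\ln c(\lambda)=\phi_2(n)-2x+\phi_2(x)\ge\phi_2(n)+xj^{-1/2}-3s_j .
\]
On the other hand, if $\nu_1\ge7n/8$ then $\nu_2\le x/4$, and
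\[
\ln c(\lambda)=\phi_2(n)+\sum_{\ell\ge2}\bigl(\phi_2(\nu_\ell)-\ell\nu_\ell\bigr)
\le\phi_2(n)+\tfrac14xj^{-1/2}+s_j .
\]
The gap between these bounds is $x\bigl(\frac34j^{-1/2}-4j^{-1}\bigr)$, which is
of larger order than $\sqrt n$. Since $\#\CP_n\le\rme^{3\sqrt n}$, we get
$P_n\{\nu_1\ge7n/8\}\to0$ along these $n$, so (III) fails. Conditions (I) and
(II) fail because $k\le M(k)\le3k$. By Theorem~\ref{th:2}, this ensemble is not
ergodic.
\end{example}

\end{document}
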